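\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Volumes of singular toric Fano varieties]{A short proof of the optimal volume bound for singular toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq3$ and $q\geq1$ be integers. We give a short proof of Zou's optimal upper bound for the anti-canonical volume of a $\frac1q$-lc toric Fano variety of dimension $d$, including the case of equality. The main step encloses the moment polytope in the product of one simplex and one cube. The proof also covers canonical singularities ($q=1$) and uses no classification.
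\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The volume bound for toric Fano varieties}
Fano varieties of dimension $d$ with $\epsilon$-lc singularities are bounded, by \cite{BB93} in the toric case and by \cite{Bir21} in general. One would like to know how large their anti-canonical volumes can be. The answer for surfaces is in \cite{Jiang13}. The order of growth as $\epsilon\to0$ is $\epsilon^{-(2^d-d-1)}$: see \cite{Ambro16} for examples, \cite{JZ24} for the upper bound when $d=3$, and the preprint \cite{BDY26} for arbitrary $d$. For toric varieties and $\epsilon=\frac1q$, Zou \cite{Zou24} found the exact maximum. The purpose of this paper is to give a simple proof of that result.

Fix a positive integer $q$, and put
\[
u_1=q,\qquad u_{i+1}=u_i(1+u_i),\qquad a_i=\frac{q}{1+u_i}\qquad(i\geq1).
\]
(In \cite{Zou24}, $u_i$ is written $u_{i,q}$.) Induction on $t\geq0$ gives
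\begin{equation}\label{identities}
a_1+\cdots+a_t=1-\frac{q}{u_{t+1}},\qquad a_1\cdots a_t=\frac{q^{t+1}}{u_{t+1}}.
\end{equation}

\begin{thm}\label{main}
Let $X$ be a $\frac1q$-lc toric Fano variety of dimension $d\geq3$. Then
\[
\Vol(-K_X)\leq\frac{2u_d^2}{q^{d+1}}.
\]
Equality holds exactly when
\[
X\simeq\bP\Big(\frac{2u_d}{1+u_1},\dots,\frac{2u_d}{1+u_{d-1}},1,1\Big),
\]
or when $(d,q)=(3,1)$ and $X\simeq\bP(3,1,1,1)$.
\end{thm}

This is \cite[Theorem~1.1]{Zou24}, with the case of equality for $q=1$ included. For $q=1$ the theorem is due to Kasprzyk \cite{Kas10} when $d=3$, and to Averkov--Kr\"umpelmann--Nill \cite{AKN15} and Balletti--Kasprzyk--Nill \cite{BKN22} when $d\geq4$. That case is quoted in \cite{Zou24}; here it is proved along with the others.

\subsection{The volume bound for Fano polytopes}
Write $e_1,\dots,e_d$ for the standard basis of $\ZZ^d$. The two weighted projective spaces above correspond to the simplices
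\begin{align*}
T_{d,q}&=\conv\Big(e_1,\dots,e_d,\ -\sum_{i=1}^{d-1}\frac{2u_d}{1+u_i}e_i-e_d\Big),\\
T'&=\conv(e_1,e_2,e_3,\ -3e_1-e_2-e_3).
\end{align*}
We deduce Theorem~\ref{main} from the following statement (cf.\ \cite[Theorem~1.2]{Zou24}), whose terms are recalled in Section~\ref{prelim}.

\begin{thm}\label{main polytope}
Let $P$ be a $\frac1q$-lc Fano polytope of dimension $d\geq3$. Then
\[
\Vol(P^*)\leq\frac{2u_d^2}{q^{d+1}}.
\]
Equality holds exactly when $P\simeq T_{d,q}$, or when $(d,q)=(3,1)$ and $P\simeq T'$.
\end{thm}

\subsection{Comparison with earlier proofs}
For a simplex, the theorem comes down to a lower bound for a product of barycentric coordinates. In \cite{AKN15} and \cite{Zou24} this product is minimized subject to the Product-Sum inequalities, by describing the possible minimizers and comparing them. We start from the same inequalities, which are due to Averkov \cite{Aver12} for $q=1$ (see \cite{Ambro16,Zou24} for general $q$). We then merge the two smallest coordinates, after which the bound follows from one application of a majorization inequality. Majorization itself is not new in this subject. Soundararajan \cite{Sound05} used it for Egyptian fractions, and Liu \cite{Liu26} used it for products of barycentric coordinates in his work on Fano indices.

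The larger saving is for polytopes that are not simplices. Following \cite{Kas10}, the proofs in \cite{BKN22} and \cite{Zou24} pass to a minimal polytope and decompose it into simplices around the origin. They embed $P^*$ in the product of the dual simplices, whose dimension is in general greater than $d$. The resulting estimate requires asymptotics for $u_d$ and a list of numerical checks. It fails for one type of decomposition in every dimension, which is treated by integration; for $q=1$, classifications are used as well.

We keep the idea of looking at simplices around the origin, but we do not decompose $P$. We take one such simplex of the largest dimension and bound $P^*$ by an interval in each of the remaining directions (Lemma~\ref{cube}). For $q\geq2$, the estimate is then finished by the inequality $u(u+2)<(1+u)^2$. The same lemma handles $q=1$, except for one configuration in dimension three, where we average an affine function over a triangle.

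Apart from the standard toric dictionary, the only results we quote are Minkowski's theorem on linear forms and Carath\'eodory's theorem for cones.

\subsection{Organization of the paper}
Section~\ref{prelim} fixes notation and introduces circuits. Section~\ref{sec weights} bounds the barycentric coordinates of a circuit (Lemma~\ref{tail} and Theorem~\ref{product}). Section~\ref{sec simplex} treats simplices and checks that the bound is attained. Section~\ref{sec polytope} treats polytopes with no circuit of full dimension. Theorems~\ref{main} and~\ref{main polytope} are deduced in Section~\ref{sec proof}.

\section{Preliminaries}\label{prelim}

\subsection{Polytopes and geometry of numbers}
For a polytope $Q\subset\bR^d$, let $\Vol(Q)$ be $d!$ times its Euclidean volume. We write $P\simeq Q$ if an element of $\mathrm{GL}_d(\ZZ)$ maps $P$ onto $Q$. A \emph{Fano polytope} is a polytope $P\subset\bR^d$ with $\0\in\inte(P)$ whose vertices are primitive vectors of $\ZZ^d$. It is \emph{$\frac1q$-lc} if $\inte(P)\cap q\ZZ^d=\{\0\}$. Its \emph{dual} is
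\[
P^*=\{m\in\bR^d\mid \ell_v(m)\geq0\text{ for all vertices $v$ of $P$}\},\qquad \ell_v(m):=1+\langle m,v\rangle.
\]
All our volume estimates use the functions $\ell_v$ as coordinates. If $w_1,\dots,w_d\in\ZZ^d$ are linearly independent, then the affine map $\phi=(\ell_{w_1},\dots,\ell_{w_d})$ satisfies
\begin{equation}\label{change}
\Vol(\phi(P^*))=|\det(w_1,\dots,w_d)|\cdot\Vol(P^*)\geq\Vol(P^*).
\end{equation}

\begin{definition}
A \emph{circuit} of a Fano polytope $P$ is a simplex $S$ of some dimension $k\geq1$ which contains $\0$ in its relative interior and whose vertices $v_1,\dots,v_{k+1}$ are vertices of $P$. Its \emph{weights} are the barycentric coordinates of $\0$, that is, the numbers $\beta_i>0$ with $\sum\beta_i=1$ and $\sum\beta_iv_i=\0$. We always number the vertices so that $\beta_1\geq\cdots\geq\beta_{k+1}$.
\end{definition}

Any $k$ vertices of $S$ form a basis of its linear span, and
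\begin{equation}\label{relation}
\beta_1\ell_{v_1}+\cdots+\beta_{k+1}\ell_{v_{k+1}}=1.
\end{equation}
Hence $(\ell_{v_1},\dots,\ell_{v_k})$ maps $P^*$ into the simplex
\[
\Delta_S:=\{x\in\bR_{\geq0}^k\mid\beta_1x_1+\cdots+\beta_kx_k\leq1\},
\]
whose Euclidean volume is $1/(k!\,\beta_1\cdots\beta_k)$.

\begin{lem}\label{cover}
Every vertex $v$ of a Fano polytope $P$ is a vertex of a circuit.
\end{lem}

\begin{proof}
Since $\0\in\inte(P)$, the vector $-v$ lies in the cone generated by the vertices of $P$. By Carath\'eodory's theorem, it is a combination with positive coefficients of linearly independent vertices $w_1,\dots,w_k$. Then $\conv(v,w_1,\dots,w_k)$ is a circuit.
\end{proof}

\begin{thm}[Minkowski; see \cite{GL87}]\label{minkowski}
Let $L_1,\dots,L_t$ be linear forms on $\bR^t$ with determinant $D\neq0$, and let $c_1,\dots,c_t>0$ satisfy $c_1\cdots c_t>|D|$. Then some nonzero $z\in\ZZ^t$ has $|L_i(z)|<c_i$ for all $i$.
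\end{thm}

\subsection{Toric Fano varieties}\label{toric}
We use the following standard facts; see \cite{CLS11}. The fan of a toric Fano variety $X$ consists of the cones over the proper faces of a Fano polytope $P_X$, and every Fano polytope arises in this way. The toric valuation given by a primitive vector $n$ has log discrepancy $\min\{t\geq0\mid n\in tP_X\}$. Thus $X$ is $\frac1q$-lc if and only if $P_X$ is. Moreover $\Vol(-K_X)=\Vol(P_X^*)$ by \cite[Theorem~13.4.3]{CLS11}. Finally, for positive integers $n_1,\dots,n_{d-1}$, the simplex $\conv(e_1,\dots,e_d,-\sum_{i<d}n_ie_i-e_d)$ gives $\bP(n_1,\dots,n_{d-1},1,1)$.

\section{Inequalities for the weights of a circuit}\label{sec weights}

In this section $S$ is a $k$-dimensional circuit of a $\frac1q$-lc Fano polytope $P\subset\bR^d$, with vertices $v_i$ and weights $\beta_i$. For $0\leq t\leq k$ we put
\[
\sigma_t:=\beta_{t+1}+\cdots+\beta_{k+1}=1-(\beta_1+\cdots+\beta_t).
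\]
The next three lemmas are known, and we include their proofs. The first gives the Product-Sum inequalities, by Averkov's argument.

\begin{lem}[{cf.\ \cite[Theorem~1.1]{Aver12}, \cite[Theorem~3.1]{Zou24}}]\label{PS}
For $1\leq t\leq k$ we have $\beta_1\cdots\beta_t\leq q^t\sigma_t$.
\end{lem}

\begin{proof}
For $z\in\bR^t$ write $s=z_1+\cdots+z_t$. The $t$ linear forms $z_i-\beta_is$ have determinant $\sigma_t>0$. If the inequality fails, Theorem~\ref{minkowski} gives a nonzero $z\in\ZZ^t$ with $|z_i-\beta_is|<\beta_i/q$ for all $i\leq t$. Changing the sign of $z$ if necessary, assume $s\geq0$, and put $z_i=0$ for $i>t$. The numbers $\lambda_i=(qs+1)\beta_i-qz_i$, for $1\leq i\leq k+1$, are positive and have sum $1$. So the point
\[
\sum_i\lambda_iv_i=-q(z_1v_1+\cdots+z_tv_t)\in q\ZZ^d
\]
lies in the relative interior of $S$, which is contained in $\inte(P)$ because $S$ meets $\inte(P)$. This point is nonzero since $v_1,\dots,v_t$ are linearly independent, a contradiction.
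\end{proof}

The second is a form of Karamata's majorization inequality for the logarithm.

\begin{lem}\label{major}
Let $x_1\geq\cdots\geq x_n>0$ and $y_1,\dots,y_n>0$, and put $D_j=\sum_{i\leq j}(y_i-x_i)$. Suppose that $D_j\geq0$ for $j<n$ and $D_n\leq0$. Then $x_1\cdots x_n\geq y_1\cdots y_n$, with equality only if $x_i=y_i$ for all $i$.
\end{lem}

\begin{proof}
By the inequality $\log r\leq r-1$, which is strict for $r\neq1$, and summation by parts,
\[
\sum_{i=1}^n\log\frac{y_i}{x_i}\leq\sum_{i=1}^n\frac{y_i-x_i}{x_i}
=\sum_{j=1}^{n-1}D_j\Big(\frac1{x_j}-\frac1{x_{j+1}}\Big)+\frac{D_n}{x_n}\leq0.\qedhere
\]
\end{proof}

The third follows from these two by an induction like that of \cite{Sound05}.

\begin{lem}[{cf.\ \cite[Lemma~4.5]{AKN15}, \cite{Ambro16}}]\label{tail}
For $0\leq t\leq k$ we have $\sigma_t\geq q/u_{t+1}$. In particular,
\[
\beta_1\leq\frac{q}{1+q}\qquad\text{and}\qquad\beta_k\geq\frac{\sigma_{k-1}}2\geq\frac{q}{2u_k}.
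\]
\end{lem}

\begin{proof}
Suppose not, and let $t$ be the least index with $\sigma_t<q/u_{t+1}$; then $t\geq1$. By \eqref{identities}, $\sum_{i\leq j}(a_i-\beta_i)=\sigma_j-q/u_{j+1}$. So Lemma~\ref{major} applies and gives
\[
\beta_1\cdots\beta_t\geq a_1\cdots a_t=q^t\cdot\frac{q}{u_{t+1}}>q^t\sigma_t,
\]
contrary to Lemma~\ref{PS}.
\end{proof}

From now on we write $B_j:=2u_j^2/q^{j+1}$ for $j\geq1$.

\begin{thm}\label{product}
The weights of $S$ satisfy the following.
\begin{enumerate}
\item[(a)] If $(k,q)=(2,1)$, then $\beta_1\beta_2\geq\frac19$, with equality only if $\beta_1=\frac13$.
\item[(b)] If $(k,q)\neq(2,1)$, then $\beta_1\cdots\beta_k\geq1/B_k$.
\item[(c)] If $k\geq3$ and equality holds in \textup{(b)}, then either the weights are
\[
\Big(a_1,\dots,a_{k-1},\frac q{2u_k},\frac q{2u_k}\Big),
\]
or $(k,q)=(3,1)$ and they are $(\frac12,\frac16,\frac16,\frac16)$.
\end{enumerate}
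\end{thm}

\begin{proof}
(a) We have $\beta_1\beta_2\geq\frac12\beta_1(1-\beta_1)$, and $\frac13\leq\beta_1\leq\frac12$ by Lemma~\ref{tail}.

(b) Insert $\beta_k+\beta_{k+1}$ into the list $\beta_1,\dots,\beta_{k-1}$, at a position $r$ for which the resulting list satisfies $x_1\geq\cdots\geq x_k$. Put $y=(a_1,\dots,a_{k-1},q/u_k)$. Both lists have sum $1$. By \eqref{identities}, Lemma~\ref{major} applies once we show that
\[
x_{j+1}+\cdots+x_k\geq\frac q{u_{j+1}}\qquad(1\leq j<k).
\]
If $j<r$, the left side is $\sigma_j$, and this is Lemma~\ref{tail}. If $j\geq r$, the left side is $\beta_j+\cdots+\beta_{k-1}$, the sum of the $k-j$ largest among the $k-j+2$ terms of $\sigma_{j-1}$. By Lemma~\ref{tail} it is at least
\[
\frac{k-j}{k-j+2}\cdot\frac q{u_j}\geq\frac1{1+u_j}\cdot\frac q{u_j}=\frac q{u_{j+1}}.
\]
The inequality here is equivalent to $(k-j)u_j\geq2$, which holds since $(k,q)\neq(2,1)$. Therefore
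\[
2\beta_1\cdots\beta_k\geq x_1\cdots x_k\geq y_1\cdots y_k=\frac{q^{k+1}}{u_k^2}.
\]

(c) Equality forces $\beta_k=\beta_{k+1}$ and $x=y$. If $r=k$, we get the first list of weights. If $r<k$, then
\[
u_{k-1}y_k=y_{k-1}\leq y_r=2\beta_k\leq2\beta_{k-1}=2y_k.
\]
As $k\geq3$, this is possible only when $(k,q)=(3,1)$. Then $y=(\frac12,\frac13,\frac16)$ and $2\beta_3=\frac13$, which gives the second list.
\end{proof}

\section{Bounding the dual volume of a Fano simplex}\label{sec simplex}

\begin{thm}\label{simplex}
Theorem~\ref{main polytope} holds when $P$ is a simplex.
\end{thm}

\begin{proof}
The simplex $P$ is a circuit of itself; let $v_i$ and $\beta_i$ be its vertices and weights. By \eqref{relation}, the map $(\ell_{v_1},\dots,\ell_{v_d})$ sends $P^*$ onto $\Delta_P$. So \eqref{change} and Theorem~\ref{product}(b) give
\[
\Vol(P^*)=\frac1{|\det(v_1,\dots,v_d)|\,\beta_1\cdots\beta_d}\leq B_d.
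\]
Both lists in Theorem~\ref{product}(c), with $k=d$, have $\beta_1\cdots\beta_d=1/B_d$. Thus equality holds if and only if $v_1,\dots,v_d$ is a basis of $\ZZ^d$ and the weights form one of these lists. Since $v_{d+1}=-\sum_{i\leq d}(\beta_i/\beta_{d+1})v_i$, this says that $P\simeq T_{d,q}$, or that $(d,q)=(3,1)$ and $P\simeq T'$.
\end{proof}

\begin{example}[{cf.\ \cite[Example~4.3]{Zou24}}]\label{example}
We check that $T_{d,q}$ is a $\frac1q$-lc Fano polytope, so that the bound is attained. Its vertices are primitive lattice vectors, because $1+u_i$ divides $u_d$ for $i<d$ and each vertex has a coordinate $\pm1$. The origin has barycentric coordinates $\beta=(a_1,\dots,a_{d-1},\frac q{2u_d},\frac q{2u_d})$. For $n\in\ZZ^d$, the point $qn$ has barycentric coordinates
\[
\lambda_i=qn_i+c\beta_i,\qquad\text{where } n_{d+1}=0\text{ and }c=1-q(n_1+\cdots+n_d).
\]
Suppose they are all positive. Then the integer $\lambda_d-\lambda_{d+1}$ is zero. For $i<d$, the number $\lambda_i=((1+u_i)n_i+c)a_i$ is a positive integer multiple of $a_i$. Since $a_i\geq q/u_d=1-\sum_{j<d}a_j$ and $\sum_{j<d}\lambda_j<1$, it equals $a_i$. Hence $\lambda=\beta$ and $n=\0$.

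The same formula applies to $T'$, with $q=1$ and $\beta=(\frac12,\frac16,\frac16,\frac16)$. For an interior lattice point it gives $\lambda_2=\lambda_3=\lambda_4$ and $\lambda_1\in\frac12\ZZ$, so again $\lambda=\beta$. Thus $T'$ is $1$-lc.
\end{example}

\section{Bounding the dual volume of a Fano polytope}\label{sec polytope}

Let $P$ be a $\frac1q$-lc Fano polytope of dimension $d\geq3$. Let $k$ be the largest dimension of a circuit of $P$, and let $S$ be a circuit of dimension $k$, with vertices $v_i$ and weights $\beta_i$.

\begin{lem}\label{cube}
We have
\[
\Vol(P^*)\leq\frac{d!}{k!}\cdot\frac1{\beta_1\cdots\beta_k}\cdot\Big(\frac{2u_k}q\Big)^{d-k}.
\]
\end{lem}

\begin{proof}
Let $W$ be the set of vertices $w$ of $P$ such that $\ell_w\leq2u_k/q$ on $P^*$. Consider any circuit, of dimension $j\leq k$. Its first $j$ weights are at least $q/(2u_j)\geq q/(2u_k)$ by Lemma~\ref{tail}, so its first $j$ vertices belong to $W$ by \eqref{relation}. Hence every circuit lies in the linear span of $W$, and $W$ spans $\bR^d$ by Lemma~\ref{cover}.

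Complete $v_1,\dots,v_k$ to a basis of $\bR^d$ with $w_{k+1},\dots,w_d\in W$. Then the map $(\ell_{v_1},\dots,\ell_{v_k},\ell_{w_{k+1}},\dots,\ell_{w_d})$ sends $P^*$ into
\[
\Delta_S\times[0,2u_k/q]^{d-k},
\]
and the claim follows from \eqref{change}.
\end{proof}

\begin{prop}\label{strict}
If $k<d$, then $\Vol(P^*)<B_d$.
\end{prop}

\begin{proof}
We have $B_{j+1}/B_j=(1+u_j)^2/q$. Also $u_j\geq2j$ whenever $q\geq2$ or $j\geq3$, because $u_1=q$, $u_3\geq6$ and $u_{j+1}\geq2u_j$.

\smallskip
\textbf{Case (1): $q\geq2$ or $k\geq3$.}
For $j\geq k$ we have $2(j+1)u_k\leq(u_j+2)u_j<(1+u_j)^2$. So Lemma~\ref{cube} and Theorem~\ref{product}(b) give
\[
\Vol(P^*)\leq B_k\prod_{j=k}^{d-1}\frac{2(j+1)u_k}q<B_k\prod_{j=k}^{d-1}\frac{(1+u_j)^2}q=B_d.
\]

\smallskip
\textbf{Case (2): $q=1$, $k\leq2$ and $(d,k)\neq(3,2)$.}
Lemma~\ref{cube} and Theorem~\ref{product} bound $\Vol(P^*)$ by $2^dd!$ if $k=1$, and by $\frac92\cdot4^{d-2}d!$ if $k=2$. For $d=3$ the first bound is $48<72=B_3$. For $d=4$ both are at most $1728<3528=B_4$. Passing from $d$ to $d+1$ multiplies them by at most $4(d+1)<(1+u_d)^2=B_{d+1}/B_d$, so the claim follows for all larger $d$.

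\smallskip
\textbf{Case (3): $q=1$ and $(d,k)=(3,2)$.}
Choose vertices $w,w'$ of $P$ strictly on opposite sides of the plane spanned by $S$, and let $p$ be the point where the segment $[w,w']$ meets this plane. Then $-p$ is a nonnegative combination of two vertices of $S$. The two coefficients are not both positive, for otherwise these vertices would form a $3$-dimensional circuit with $w$ and $w'$. So, after exchanging $w$ and $w'$ if necessary, there is an index $i$ and a relation
\[
bv_i+cw+c'w'=\0,\qquad b+c+c'=1,\quad b\geq0,\quad c\geq c'>0.
\]
If $b>\beta_i$, then $\conv(v_i,w,w')$ is a second $2$-dimensional circuit, whose plane meets that of $S$ in the line $\bR v_i$, and we exchange the roles of the two circuits. Thus we may assume that $b\leq\beta_i$. By Lemma~\ref{tail}, $\beta_i\leq\beta_1\leq\frac12$.

By \eqref{relation}, $\ell_{v_i}$ is an affine function of $(\ell_{v_1},\ell_{v_2})$, with values $1/\beta_i,0,0$ at the corners of the triangle $\Delta_S$. So $1-b\ell_{v_i}$ is nonnegative on $\Delta_S$, and its mean value there is $1-b/(3\beta_i)\leq1-2b/3$. On $P^*$ the relation above gives
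\[
0\leq\ell_w\leq\frac{1-b\ell_{v_i}}c,\qquad\text{where }c\geq\frac{1-b}2.
\]
Applying \eqref{change} to $v_1,v_2,w$ and then Theorem~\ref{product}(a), we get
\[
\Vol(P^*)\leq\frac{3!}{2\beta_1\beta_2}\cdot\frac{2(1-2b/3)}{1-b}\leq27\cdot\frac83=72=B_3.
\]
Equality would require $\beta_1=\frac13$ and $b=\frac12$, which is impossible as $b\leq\beta_1$.
\end{proof}

\section{Proof of the main results}\label{sec proof}

\begin{proof}[Proof of Theorem~\ref{main polytope}]
If $P$ is a simplex, use Theorem~\ref{simplex}. Otherwise we must show that $\Vol(P^*)<B_d$. If $P$ has a circuit $S$ of dimension $d$, then $S$ is a $\frac1q$-lc Fano simplex and $S\subsetneq P$. Hence $P^*\subsetneq S^*$, and $\Vol(P^*)<\Vol(S^*)\leq B_d$ by Theorem~\ref{simplex}. If $P$ has no such circuit, use Proposition~\ref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Subsection~\ref{toric}, Theorem~\ref{main polytope} applied to $P_X$ gives the inequality, and shows that equality forces $X$ to be one of the stated weighted projective spaces. Conversely, these spaces are $\frac1q$-lc by Example~\ref{example}, and they attain the bound by Theorem~\ref{simplex}.
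\end{proof}

\end{document}
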